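# The BBM equation beyond variance blowup: sharp rate of convergence, universality, and the unrenormalised problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Oh and Tzvetkov proved that solutions of the periodic Benjamin–Bona–Mahony equation (BBM) with renormalised rough Gaussian data converge in law to BBM forced by the derivative of a spatial white noise. We determine the exact order of this convergence, with matching upper and lower bounds, for every roughness exponent and every admissible Sobolev norm. We extend the convergence to arbitrary i.i.d. centred Fourier coefficients of finite variance, under a necessary and sufficient condition on the spectrum. We also treat all amplitudes of the data. In particular, without renormalisation the solutions diverge instantly, and we identify their scaling limit.

## 1. Introduction

### 1.1 Setting

Give $\mathbb T=\mathbb R/2\pi\mathbb Z$ its normalised measure. Let $e_k=e^{ikx}$ and $\langle k\rangle=(1+k^2)^{1/2}$. Let $P_M$ project onto the frequencies $|k|\le M$, and let $P_{>M}=1-P_M$. We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb T)$, $\|\cdot\|_{T,s}$ for that of $C([0,T];H^s)$, and $\|\cdot\|_{L^p}$ for norms on the probability space.

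The BBM equation $u_t-u_{txx}+u_x+(u^2)_x=0$, for real $u$, reads
$$u_t=J(u+u^2),\qquad Je_n=\varphi(n)e_n,\quad \varphi(n)=\frac{-in}{1+n^2}.\tag{1}$$
It is globally well posed in $L^2(\mathbb T)$ [BT, Ro].

Throughout, $(g_k)_{k\ge0}$ are independent centred random variables with $\mathbb E|g_k|^2=1$. We take $g_0$ real and set $g_{-k}=\bar g_k$. A *profile* is an even, square-summable sequence $a_k\ge0$ with $2\sum_{k\in\mathbb Z}a_k^4=1$. Given a profile $a=a^{(N)}$ for each $N$, put
$$f_N=\sum_k a_kg_ke_k,$$
and let $u_N$ solve (1) with datum $f_N$. The main example is the *power profile*
$$a_k=c_N\langle k\rangle^{-\alpha}\mathbf 1_{|k|\le N},\qquad c_N=\Big(2\sum_{|k|\le N}\langle k\rangle^{-4\alpha}\Big)^{-1/4},\qquad \alpha\le\tfrac14,\quad N\ge2 .\tag{2}$$
Here $f_N=c_NP_Nu_0$ with $u_0=\sum\langle k\rangle^{-\alpha}g_ke_k$. We have $c_N\asymp N^{\alpha-1/4}$ for $\alpha<\frac14$, and $c_N\asymp(\log N)^{-1/4}$ for $\alpha=\frac14$.

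### 1.2 Best previous results

For $\alpha>\frac14$, Forlano proved almost sure local [F1] and global [F2] well-posedness with datum $u_0$. For $\alpha\le\frac14$, he showed that the variance of the second Picard iterate diverges [F1].

Following Hairer's work on KPZ [Ha], Li, Li, Oh and Tzvetkov proved the following.

> **Theorem [LLOT].** Let the $g_k$ be standard Gaussians, let the profile be (2), and let $s<-\frac14$. Then $u_N$ converges in law in $C(\mathbb R_+;H^s)$ to the solution of
> $$U_t=J(U+U^2+\zeta),\qquad U(0)=0,\tag{3}$$
> where $\zeta$ is spatial white noise.

The sign and the spatial mean of $\zeta$ play no role. The same paper obtains a linear limit when $c_N^2$ is instead placed in front of the nonlinearity.

Oh and Tzvetkov [OT] interpret the theorem as a failure of continuity at the origin, and [LLLOT] proves an analogue for a quadratic wave equation. These limit theorems are qualitative and concern Gaussian data. For a different problem, KPZ with mollified noise, a sharp rate is obtained in [GHS]. For BBM with $\alpha\le\frac14$, I know of no earlier rate of convergence, non-Gaussian limit theorem, or description of the solutions with the unrenormalised data $P_Nu_0$.

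### 1.3 New results

We use two hypotheses.

- **(H2)** The family $\{|g_k|^2\}$ is uniformly integrable, and $\mathbb Eg_k^2=\beta$ is the same for all $k\ge1$.
- **(H4)** $\sup_k\mathbb E|g_k|^4<\infty$, and the law of each $g_k$, $k\ge1$, is rotation invariant.

Every i.i.d. sequence $(g_k)_{k\ge1}$ as above satisfies (H2). Rotation invariance says exactly that the law of $u_0$ is translation invariant. Hypothesis (H4) covers Gaussians and pure random phases, and it implies (H2) with $\beta=0$.

Let $\zeta=\sum_{n\ne0}\gamma_ne_n$ with $\gamma_{-n}=\bar\gamma_n$, where the $\gamma_n$, $n\ge1$, are independent centred complex Gaussians with
$$\mathbb E|\gamma_n|^2=1,\qquad \mathbb E\gamma_n^2=|\beta|^2 .$$
For $\beta=0$ this is white noise with its mean removed.

Convergence in law in $C([0,T];H^s)$ is metrised by
$$d_{T,s}(X,Y)=\inf\mathbb E\min(1,\|X-Y\|_{T,s}),$$
where the infimum is over all couplings.

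**Theorem 1 (sharp rate).** *Assume (H4) and (2). Let $s<-\frac14$ and $T>0$, and let $U$ solve (3). Then, with constants independent of $N$,*
$$d_{T,s}(u_N,U)\asymp r_N:=\big(\mathbb E\|f_N\|_s^2\big)^{1/2}+N^{-1/2}.$$
*For $T\ge1$, the upper bound holds in the form $d_{T,s}(u_N,U)\le e^{CT^6}r_N$.*

Explicitly, $r_N\asymp(\log N)^{-1/4}$ if $\alpha=\frac14$. If $\alpha<\frac14$, then
$$r_N\asymp N^{-\min\{\frac14-\alpha,\ -s-\frac14,\ \frac12\}},$$
with an additional factor $\sqrt{\log N}$ exactly when $s=\alpha-\frac12\ge-\frac34$. For $\alpha<\frac14$ the approximation therefore persists up to times $c(\log N)^{1/6}$. For $s\ge-\frac14$ there is no convergence (see §6). Theorem 1 is new already for the Gaussian data of [LLOT].

We now allow an arbitrary amplitude $\lambda$. For $\lambda\in[0,\infty]$, set $\kappa=\min(1,1/\lambda)$ and $\nu=\min(1,\lambda)$. Let $U^\lambda[\xi]$ solve
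$$U_t=J(\kappa U+\nu^2U^2+\xi),\qquad U(0)=0.\tag{4}$$
For $0<\lambda<\infty$, let $u$ solve (1) with datum $\lambda f_N$, and define its rescaled nonlinear part
$$w_N^\lambda(t)=\kappa\nu^{-2}\big(u(\kappa t)-e^{\kappa tJ}u(0)\big).\tag{5}$$
In particular, $u_N=e^{tJ}f_N+w_N^1$.

**Theorem 2 (universality).** *Assume (H2). Take any sequence of profiles, and put $D_N=\sum_k(a_k^2-a_{k-1}^2)^2$. Let $T>0$, $s<-\frac14$ and $\rho<\frac12$.*

*(a) Suppose $D_N\to0$, and let $\lambda_N\in(0,\infty)$ tend to $\lambda\in[0,\infty]$. Then $f_N\to0$ in probability in $H^s$, and*
$$\big((g_k)_k,\,w_N^{\lambda_N}\big)\longrightarrow\big((g_k)_k,\,U^\lambda[\zeta]\big)$$
*in law in $\mathbb C^{\mathbb N}\times C([0,T];H^\rho)$, with $\zeta$ independent of $(g_k)$.*

*(b) The solutions $u_N$ converge in law to $U^1[\zeta]$ in $C([0,T];H^s)$ if and only if $D_N\to0$.*

The profile (2) has $D_N\to0$. For Gaussian coefficients, the choices $\lambda_N=1$ and $\lambda_N=c_N$ recover the two random-data limit theorems of [LLOT].

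**Theorem 3 (a rate uniform in the amplitude).** *Assume (H4) and (2). For $\sigma<0$ and $T\ge1$,*
$$\sup_{0<\lambda<\infty}d_{T,\sigma}\big(w_N^\lambda,U^\lambda[\zeta]\big)\le e^{CT^6}\big(c_N+N^{-1/2}\big).$$

**Corollary 4 (no renormalisation).** *Assume (H2) and $\alpha\le\frac14$. Let $v_N$ solve (1) with datum $P_Nu_0$. For $s<-\frac14$ and $T>0$, the process $c_Nv_N(c_Nt)$ converges in law in $C([0,T];H^s)$ to the solution of*
$$U_t=J(U^2+\zeta),\qquad U(0)=0.$$
*For every $n\neq0$,*
$$\sup_{0\le t\le c_N}|\widehat v_N(t,n)|\to\infty\quad\text{in probability}.$$
*Hence every deterministic subsequence of $(v_N)$ is almost surely unbounded in $C([0,T];\mathcal D')$ for all $T>0$.*

Thus $\alpha=\frac14$ is the threshold for divergence of the solutions themselves, and not only of a Picard iterate.

**Method.** The main tool is a coupling in which the $n$-th Fourier coefficients of $f_N^2$ and $\zeta$ differ by $O(\sqrt n\,\max_ka_k^2)$ in $L^2$, for all $n$ simultaneously. It comes from a coordinatewise variant of a transport inequality of Ledoux, Nourdin and Peccati [LNP]. A cubic stochastic estimate lets us transfer this rate through the equation without loss. The lower bound $N^{-1/2}$ comes from a third cumulant, which we show survives the nonlinear flow.

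Constants $C,c$ may depend on $\alpha$, the Sobolev exponents and $\sup_k\mathbb E|g_k|^4$. Unless stated otherwise, they do not depend on $N$, $\lambda$ or $T$. We often drop the index $N$.

## 2. Deterministic estimates and the limit equation

We have $\|Jy\|_s\le\|y\|_{s-1}$, and $e^{\kappa tJ}$ is an isometry of every $H^s$. Put
$$z(t)=e^{\kappa tJ}f,\qquad \mathcal Iy(t)=\int_0^te^{\kappa(t-t')J}Jy(t')\,dt'.$$
By (5), $\kappa u(\kappa t)=\nu z+\nu^2w$. Substituting in (1) gives
$$w_t=J\big(\kappa w+(z+\nu w)^2\big),\qquad w(0)=0.\tag{6}$$
Equivalently $w=\mathcal I((z+\nu w)^2)$, while $U=\mathcal I(\xi+\nu^2U^2)$.

For $b>\frac12$ and $|r|\le b$ we use the standard estimates
$$\|yy'\|_r\le C\|y\|_r\|y'\|_b,\qquad \|yy'\|_{-b}\le C\|y\|_{-r}\|y'\|_r,\qquad \|y^2\|_{-1/6}\le C\|y\|_{1/6}^2.\tag{7}$$
The first follows from the algebra property of $H^b$ by duality and interpolation. The second is its dual. The third follows from $H^{1/6}\subset L^3(\mathbb T)$. In particular,
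$$\|J(yy')\|_\rho\le C\|y\|_{-\rho}\|y'\|_\rho\qquad(0\le\rho<\tfrac12).\tag{8}$$

**Lemma 5.** *Let $\frac14\le\rho<\frac12$ and $\xi\in H^{\rho-1}$. Then (4) has a unique solution $U\in C^1(\mathbb R_+;H^\rho)$. If $\xi=\zeta$ with $\beta=0$, then for $p,T\ge1$,*
$$\mathbb E\exp\big(pT\|U\|_{T,1/4}\big)\le e^{C_pT^6}.\tag{9}$$

*Proof.* By (8), equation (4) is an ODE in $H^\rho$ whose vector field is Lipschitz on bounded sets. To obtain an a priori bound we split frequencies, in the spirit of [BT].

Fix $T\ge1$ and any $M$ with $\|P_{>M}\xi\|_{-3/4}\le T^{-2}$. Then $Y=\mathcal I(P_{>M}\xi)$ belongs to $C([0,T];H^\rho)$, and $\|Y\|_{T,1/4}\le T^{-1}$. Since $H^{1/4}\subset L^4(\mathbb T)$, the function
$$V=U-Y=\mathcal I(P_M\xi+\nu^2U^2)$$
is $C^1$ with values in $H^1$ on the interval of existence. Using $\int V_xV=\int V_xV^2=0$, we get, for $t\le T$,
$$\frac12\frac d{dt}\|V\|_1^2=\int V_x\big(\nu^2(2VY+Y^2)+P_M\xi\big)\le \frac CT\|V\|_1^2+\big(C+\|P_M\xi\|_0\big)\|V\|_1 .$$
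Gronwall's inequality gives global existence and
$$\|U\|_{T,1/4}\le CT(1+\|P_M\xi\|_0).\tag{10}$$

Now let $\xi=\zeta$ with $\beta=0$. For $0\le y\le\frac12$ we have $\mathbb Ee^{y|\gamma_n|^2}=(1-y)^{-1}\le e^{2y}$. Hence
$$\mathbb E\exp\big(\tfrac14m^{3/2}\|P_{>m}\zeta\|_{-3/4}^2\big)\le\exp\Big(m^{3/2}\sum_{n>m}n^{-3/2}\Big)\le e^{2m},\qquad \mathbb Ee^{\|P_m\zeta\|_0^2/4}=2^m.$$
Let $M$ be the least admissible integer that is at least $m_0=\lceil256T^8\rceil$. For $m\ge m_0$, Markov's inequality gives
$$\mathbb P(M>m)\le\exp\big(2m-\tfrac14m^{3/2}T^{-4}\big)\le e^{-2m}.$$
Put $Q=\|P_M\zeta\|_0$. By Cauchy–Schwarz,
$$\mathbb Ee^{Q^2/8}\le\sum_{m\ge m_0}2^{m/2}\,\mathbb P(M=m)^{1/2}\le e^{CT^8}.$$
By (10), $pT\|U\|_{T,1/4}\le C_pT^6+Q^2/(8T^2)$. Jensen's inequality now gives (9). ∎

**Lemma 6 (continuity).** *Let $\frac14<\rho<\frac12$, $\xi\in H^{\rho-1}$ and $\lambda_N\to\lambda$. Let $f_N\in L^2(\mathbb T)$ be deterministic, with*
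$$\|f_N\|_{-\rho}\to0,\qquad\int_0^T\|J(z_N^2-\xi)\|_\rho\,dt\to0.$$
*Then $w_N^{\lambda_N}\to U^\lambda[\xi]$ in $C([0,T];H^\rho)$.*

*Proof.* By (7) with $r=0$, $w_N\in C([0,T];H^\rho)$. The difference $h=w_N-U$ satisfies
$$h_t=J(z_N^2-\xi)+J\big(2\nu_Nz_Nw_N+\kappa_Nw_N-\kappa U+\nu_N^2w_N^2-\nu^2U^2\big).$$
As long as $\|h\|_\rho\le1$, estimate (8) gives
$$\|h(t)\|_\rho\le o(1)+C(1+\|U\|_{T,\rho})\int_0^t\|h\|_\rho .$$
Gronwall's inequality and continuity in time conclude the proof. ∎

The bound on $zw$ used in this proof is too crude for the sharp rate. To improve it, put
$$Z=\mathcal I(z^2),\qquad B_r=\int_0^T\|zZ\|_{-r}\,dt,$$
and define
$$\mathcal E=\int_0^T\|J(z^2-f^2)\|_{1/6}\,dt+B_{5/6}+T\|f\|_{-2/3}B_{1/3}+T^2\big(\|f\|_{-5/6}+\|f\|_{-2/3}\|f\|_{-1/3}\big).$$

**Lemma 7 (quantitative stability).** *Let $T>0$, let $f$ be a trigonometric polynomial, and let $U=U^\lambda[\xi]$ with $\xi\in H^{-3/4}$. Put $K=1+\|U\|_{T,1/6}$ and $L=C_0K^2e^{C_0KT}$, where $C_0$ is a large absolute constant. Suppose that*
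$$\|f\|_{-1/3}\le1,\qquad L\big(\mathcal E+T\|J(f^2-\xi)\|_{1/6}\big)<1.\tag{11}$$
*Then*
$$\int_0^T\|J(z^2-f^2+2\nu zw)\|_{1/6}\,dt\le L\mathcal E,\tag{12}$$
$$\|w-U\|_{T,\sigma}\le L\big(\mathcal E+T\|J(f^2-\xi)\|_\sigma\big)\qquad(|\sigma|\le\tfrac16).\tag{13}$$

*Proof.* Let $h=w-U$, and let $T'\le T$ be maximal with $\|h\|_{T',1/6}\le1$. We work on $[0,T']$, where $\|w\|_{1/6}\le K$. Write
$$w=Z+v_1+v_2,\qquad v_1=2\nu\mathcal I(zw),\qquad v_2=\nu^2\mathcal I(w^2).$$
The third estimate in (7) gives $\|v_2\|_{T',5/6}\le CTK^2$. The first gives
$$\|v_1(t)\|_{2/3}\le2\int_0^t\|zw\|_{-1/3}\le2B_{1/3}+C\|f\|_{-1/3}\int_0^t\big(\|v_1\|_{2/3}+\|v_2\|_{5/6}\big).$$
Since $\|f\|_{-1/3}\le1$, Gronwall's inequality yields
$$\|v_1\|_{T',2/3}\le Ce^{CT}\big(B_{1/3}+T^2K^2\|f\|_{-1/3}\big).$$
By the second estimate in (7),
$$\int_0^{T'}\|zw\|_{-5/6}\le B_{5/6}+CT\|f\|_{-2/3}\|v_1\|_{T',2/3}+CT\|f\|_{-5/6}\|v_2\|_{T',5/6}\le CK^2e^{CT}\mathcal E.$$
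This proves (12) on $[0,T']$. Next,
$$h=\mathcal I(f^2-\xi)+\mathcal I(z^2-f^2+2\nu zw)+\nu^2\mathcal I\big((w+U)h\big).$$
By (8), $\|J((w+U)h)\|_{1/6}\le CK\|h\|_{-1/6}$. Hence, for $|\sigma|\le\frac16$,
$$\|h(t)\|_\sigma\le T\|J(f^2-\xi)\|_\sigma+CK^2e^{CT}\mathcal E+CK\int_0^t\|h\|_\sigma .$$
Gronwall's inequality proves (13) on $[0,T']$. Taking $\sigma=\frac16$ and using (11), we get $\|h\|_{T',1/6}<1$. Therefore $T'=T$. ∎

## 3. Proof of Theorem 2 and Corollary 4

### 3.1 Second moments

Put
$$\delta=\max_ka_k^2\le1,\qquad A_r^2=\sum_ka_k^2\langle k\rangle^{-2r}=\mathbb E\|f\|_{-r}^2 .$$
Fix $n\ne0$. If $2k\ne n$, then $|k|\ne|n-k|$. Moreover, distinct unordered pairs $\{k,n-k\}$ give distinct sets $\{|k|,|n-k|\}$. By independence, for deterministic coefficients $b_k=b_{n-k}$,
$$\mathbb E\Big|\sum_{2k\ne n}b_kg_kg_{n-k}\Big|^2=2\sum_{2k\ne n}|b_k|^2.\tag{14}$$

For $n\ge1$, split $\widehat{f^2}(n)=F_n+R_n$, where
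$$F_n=2\sum_{k\ge1}a_ka_{k+n}\bar g_kg_{k+n},\qquad R_n=\sum_{k=0}^na_ka_{n-k}g_kg_{n-k}.$$
Let $\mu_n=\mathbb E|F_n|^2=4\sum_{k\ge1}a_k^2a_{k+n}^2$. The normalisation of the profile gives
$$1-\mu_n=\sum_k(a_k^2-a_{k-n}^2)^2+2\sum_{k=0}^na_k^2a_{n-k}^2.\tag{15}$$
For the profile (2), the sequence $a_k^2$ has total variation at most $4\delta$. The first sum in (15) is then at most $4n\delta^2$, so
$$0\le1-\mu_n\le\min(1,8n\delta^2),\qquad D_N\le4\delta^2.\tag{16}$$
For this profile, $\delta=c_N^2$ if $\alpha\ge0$, and $\delta\asymp N^{-1/2}$ if $\alpha\le0$. In particular $D_N\to0$.

### 3.2 Proof of Theorem 2

We may assume $\frac14<\rho<\frac12$. Let $\Pi$ remove the spatial mean, and write $g=(g_k)_k$.

**Step 1: reduction to $f_N^2$.** In this step we assume only that $a_k^{(N)}\to0$ for each $k$. By Cauchy–Schwarz,
$$\sum_{|k|>M}a_k^2\langle k\rangle^{-2r}\le\Big(\sum_{|k|>M}\langle k\rangle^{-4r}\Big)^{1/2}.$$
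Hence $A_r\to0$ for every $r>\frac14$, and $f_N\to0$ in probability in $H^{-r}$.

Write $\Pi z(t)^2=q(t)+\sum_{k\neq0}\widehat z(t,k)^2e_{2k}$. For $b>\frac12$, the last sum has $H^{-b}$ norm at most $\|f\|_{-b/2}^2$, which tends to zero in probability. For the off-diagonal part $q$, use (14) and
$$\big|e^{\kappa t(\varphi(k)+\varphi(n-k))}-1\big|\le t\big(\langle k\rangle^{-1}+\langle n-k\rangle^{-1}\big).$$
This gives
$$\mathbb E|\widehat q(0,n)|^2\le1,\qquad\mathbb E|\widehat q(t,n)-\widehat q(0,n)|^2\le Ct^2\delta A_1^2.\tag{17}$$
Thus $\Pi f_N^2$ is bounded in probability in every $H^{-b}$ with $b>\frac12$. By compact embedding it is tight in each of these spaces. Moreover,
$$\eta_N:=\int_0^T\|J(z_N^2-f_N^2)\|_\rho\,dt\to0\quad\text{in probability}.$$

Suppose that $(g,\Pi f_N^2)\to(g,\xi)$ in law along a subsequence. Apply Skorokhod's representation theorem to $(g,f_N,\Pi f_N^2,\eta_N)$ in $\mathbb C^{\mathbb N}\times H^{-\rho}\times H^{\rho-1}\times\mathbb R$. Lemma 6 then shows that $(g,w_N^{\lambda_N})\to(g,U^\lambda[\xi])$ in law along that subsequence.

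**Step 2: identification of the noise.** Suppose $D_N\to0$. Then
$$\delta^2\le\sum_k|a_k^4-a_{k-1}^4|\le\sqrt{2D_N}\to0,$$
so Step 1 applies. By (15), $0\le1-\mu_n\le n^2D_N+2(n+1)\delta^2\to0$.

Fix $m,M\ge1$ and $b_1,\dots,b_m\in\mathbb C$. Up to an error tending to zero in $L^1$, the variable $\sum_{n=1}^m\operatorname{Re}\big(b_n\widehat{f^2}(n)\big)$ equals
$$S_N=\sum_{k>M}Y_k,\qquad Y_k=2\sum_{n=1}^ma_ka_{k+n}\operatorname{Re}(b_n\bar g_kg_{k+n}).$$
The sum $S_N$ is independent of $g_0,\dots,g_M$. Terms with distinct $(k,n)$ are uncorrelated, so
$$\operatorname{Var}S_N\to\sum_{n=1}^m\tfrac12\big(|b_n|^2+|\beta|^2\operatorname{Re}b_n^2\big)=\operatorname{Var}\sum_{n=1}^m\operatorname{Re}(b_n\gamma_n).$$

We use the following central limit theorem [Ja, Theorem 1.1]. For fixed $m$, if a centred $m$-dependent triangular array satisfies Lindeberg's condition, then its row sums, divided by their standard deviations, converge in law to $N(0,1)$. Our rows can be made finite by discarding tails of vanishing variance. The case of zero limiting variance is trivial.

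The $Y_k$ are centred and $m$-dependent. Also $|Y_k|\le\omega_kW_k$, where
$$\omega_k=\max_{0\le n\le m}a_{k+n}^2\le\delta,\qquad W_k=2\sum_{n=1}^m|b_n||g_kg_{k+n}|.$$
We have $\sum\omega_k^2\le m+1$. By (H2) and independence, $\{W_k^2\}$ is uniformly integrable. Therefore, for every $\eta>0$,
$$\sum_k\mathbb E\big[Y_k^2\mathbf 1_{|Y_k|>\eta}\big]\le(m+1)\sup_k\mathbb E\big[W_k^2\mathbf 1_{W_k>\eta/\delta}\big]\to0.$$
This is Lindeberg's condition. By the Cramér–Wold device and tightness, $(g,\Pi f_N^2)\to(g,\zeta)$ in law, with $\zeta$ independent of $g$. This proves (a) and the "if" part of (b).

**Step 3: necessity.** Suppose $u_N\to U^1[\zeta]$ in law. Evaluating at $t=0$ gives $a_k^{(N)}g_k\to0$ in probability, hence $a_k^{(N)}\to0$ for each $k$. So Step 1 applies.

Assume that $D_N\ge\eta>0$ along a subsequence. Along a further subsequence, $(g,\Pi f_N^2)\to(g,\xi)$ in law. By Step 1, $U^1[\xi]$ and $U^1[\zeta]$ have the same law on $[0,T]$. Since $\partial_tU^1[\xi](0)=J\xi$, the variable $\widehat\xi(1)$ has the law of $\gamma_1$.

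On the other hand, (14) gives $\mathbb E|\widehat{f_N^2}(1)|^2=1-D_N$. Fatou's lemma yields $1=\mathbb E|\widehat\xi(1)|^2\le1-\eta$, a contradiction. ∎

### 3.3 Proof of Corollary 4

Take $\lambda_N=1/c_N\to\infty$. Then $c_Nv_N(c_Nt)=z_N(t)+w_N^{\lambda_N}(t)$. By Theorem 2(a), this converges in law to $U=U^\infty[\zeta]$.

For $n\neq0$ we have $\partial_t\widehat U(0,n)=\varphi(n)\gamma_n\ne0$ almost surely. Hence $c_N\sup_{t\le c_N}|\widehat v_N(t,n)|$ converges in law to the almost surely positive variable $\sup_{t\le1}|\widehat U(t,n)|$. Since $c_N\to0$, divergence in probability follows. Every deterministic subsequence then has a further subsequence along which the divergence is almost sure. ∎

## 4. A mode-by-mode coupling with white noise

The next lemma is a coordinatewise variant of [LNP, Proposition 3.1], whose interpolation argument goes back to Otto and Villani [OV]. The additional idea is to integrate by parts always in the smaller of the two indices. The error in coordinate $i$ then involves only the coordinates $j\le i$.

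**Lemma 8.** *Let $X$ be a square-integrable random vector in $\mathbb R^d$. Let $\tau$ be a square-integrable random symmetric matrix such that*
$$\mathbb E[X_i\phi(X)]=\sum_j\mathbb E[\tau_{ij}\partial_j\phi(X)]\qquad\text{for all }i\text{ and all }\phi\in C_c^\infty(\mathbb R^d).\tag{18}$$
*Then $X$ can be coupled with $G\sim N(0,I)$ so that, for all $i$ simultaneously,*
$$\mathbb E|X_i-G_i|^2\le4\sum_{j\le i}\mathbb E(\tau_{ij}-I_{ij})^2.$$

*Proof.* Let $G'\sim N(0,I)$ be independent of $(X,\tau)$. Put $Y_t=X\cos t+G'\sin t$ for $0\le t\le\pi/2$. Define a lower triangular matrix $B$ by $B_{ii}=1-\tau_{ii}$ and $B_{ij}=-2\tau_{ij}$ for $j<i$. For $\phi\in C_c^\infty$,
$$\begin{aligned}\frac d{dt}\mathbb E\phi(Y_t)&=\sin t\cos t\sum_{i,j}\mathbb E\big[(I-\tau)_{ij}\,\partial_i\partial_j\phi(Y_t)\big]\\&=\sin t\cos t\sum_{i,j}\mathbb E\big[B_{ij}\,\partial_j\partial_i\phi(Y_t)\big]\\&=\cos t\ \mathbb E\big[BG'\cdot\nabla\phi(Y_t)\big].\end{aligned}$$
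The first equality uses (18) and Gaussian integration by parts. The second uses the symmetry of the Hessian. The third is Gaussian integration by parts in $G'_j$.

Thus the laws $\pi_t$ of $Y_t$ solve $\partial_t\pi+\operatorname{div}(b\pi)=0$, where $b$ is a jointly Borel version of
$$b(t,x)=\cos t\ \mathbb E[BG'\mid Y_t=x].$$
By conditional Jensen,
$$\|b_i(t,\cdot)\|_{L^2(\pi_t)}\le\cos t\,\Big(\sum_{j\le i}\mathbb EB_{ij}^2\Big)^{1/2}.$$

We apply the superposition principle [AGS, Theorem 8.2.1]. It states that if a weakly continuous curve of probability measures solves this continuity equation with $\iint|b|^2d\pi_t\,dt<\infty$, then there is a random absolutely continuous path $y$ such that $y(t)\sim\pi_t$ for every $t$ and $\dot y=b(t,y)$ for almost every $t$.

The pair $(y(0),y(\pi/2))$ is the required coupling. Indeed, Minkowski's inequality gives
$$\|y_i(\pi/2)-y_i(0)\|_{L^2}\le\int_0^{\pi/2}\|b_i(t,\cdot)\|_{L^2(\pi_t)}\,dt\le\Big(\sum_{j\le i}\mathbb EB_{ij}^2\Big)^{1/2}.\qquad∎$$

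From now on we assume (H4) and (2).

**Proposition 9.** *For each $N$ there is a coupling of $(g_k)$ and $\zeta$ such that*
$$\mathbb E|F_n-\gamma_n|^2+\mathbb E|R_n|^2\le C\min(1,n\delta^2)\qquad\text{for all }n\ge1.\tag{19}$$
*Moreover, for each fixed $n$, the variables $|F_n|^4$ are uniformly integrable in $N$.*

*Proof.* Use (14), and the fourth moment bound for the term $2k=n$. This gives
$$\mathbb E|R_n|^2\le C\sum_{k=0}^na_k^2a_{n-k}^2\le C\min(1,n\delta^2).\tag{20}$$

Realise $g_k=|g_k|e^{i\theta_k}$, $k\ge1$, with independent uniform phases that are independent of the moduli. Put
$$X_{2n-1}=\sqrt2\operatorname{Re}F_n,\qquad X_{2n}=\sqrt2\operatorname{Im}F_n,\qquad\tau_{ij}=\frac12\sum_{k\ge1}\partial_{\theta_k}X_i\,\partial_{\theta_k}X_j.$$
Each term of $F_n$ depends on the phases through $e^{i(\theta_{k+n}-\theta_k)}$. Therefore $\sum_k\partial_{\theta_k}^2X_i=-2X_i$. Integration by parts in the phases gives (18) for $(X_1,\dots,X_d)$, for every $d$. Since $X_i\in L^4$ and $\tau_{ij}\in L^2$, identity (18) also holds for polynomials $\phi$ of degree at most three.

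Let $i\in\{2n-1,2n\}$ and $j\in\{2m-1,2m\}$. Taking $\phi(x)=x_j$ gives
$$\mathbb E\tau_{ij}=\mathbb EX_iX_j=\mu_nI_{ij}.$$
To bound the variance of $\tau_{ij}$, note that
$$|\partial_{\theta_k}X_i|\le2\sqrt2\,a_k|g_k|\big(a_{k+n}|g_{k+n}|+\mathbf 1_{k>n}a_{k-n}|g_{k-n}|\big).$$
By independence, $\|\partial_{\theta_k}X_i\|_{L^4}\le Ca_k\delta^{1/2}$. The $k$-th summand of $\tau_{ij}$ depends only on the $g_l$ with $l\ge1$ and $l\in\{k,k\pm n,k\pm m\}$. It is therefore uncorrelated with all but at most 25 of the summands. Hence
$$\operatorname{Var}\tau_{ij}\le C\delta^2\sum_ka_k^4\le C\delta^2.$$
Together with (16), this gives
$$\sum_{j\le i}\mathbb E(\tau_{ij}-I_{ij})^2\le Cn\delta^2+(1-\mu_n)^2\le Cn\delta^2.\tag{21}$$

Apply Lemma 8 with $d=2n_0$, where $n_0=\lceil\delta^{-2}\rceil$. Realise $G$ jointly with $(g_k)$ by sampling it from its conditional law given $X$. Set $\gamma_n=(G_{2n-1}+iG_{2n})/\sqrt2$ for $n\le n_0$. For $n>n_0$, choose the $\gamma_n$ independently of everything else; then $\mathbb E|F_n-\gamma_n|^2\le2$. This proves (19).

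Finally, take $\phi(x)=x_i^3$ in (18). By (21),
$$\mathbb EX_i^4=3\mathbb E[\tau_{ii}X_i^2]\le3+C\sqrt n\,\delta\,(\mathbb EX_i^4)^{1/2}.$$
So $\limsup_N\mathbb EX_i^4\le3$. By (19), $X_i\to N(0,1)$ in law. The fourth moments therefore converge to that of the limit, which implies uniform integrability of $X_i^4$. ∎

We use this coupling for the rest of the paper. By (19),
$$\mathbb E\|J(f^2-\zeta)\|_\sigma^2\le C\sum_{n\ge1}n^{2\sigma-2}\min(1,n\delta^2)\le\begin{cases}C_\sigma\delta^2,&\sigma<0,\\ C\delta^{4/3},&\sigma=\frac16.\end{cases}\tag{22}$$

## 5. The upper bounds

Put $\varepsilon=c_N+N^{-1/2}$. For $r>\frac14$, direct summation gives
$$A_r\asymp\begin{cases}c_N,&\alpha+r>\frac12,\\ c_N\sqrt{\log N},&\alpha+r=\frac12,\\ N^{1/4-r},&\alpha+r<\frac12.\end{cases}$$
This yields the explicit form of $r_N=A_{-s}+N^{-1/2}$ stated after Theorem 1. It also yields
$$\delta+A_{5/6}+A_{2/3}A_{1/3}\le C\varepsilon.\tag{23}$$
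Indeed, $A_{5/6}\le C(c_N+N^{-7/12}\sqrt{\log N})$. The product $A_{2/3}A_{1/3}$ is $O(c_N)$ if $\alpha\ge-\frac16$. If $\alpha<-\frac16$, it is of order $N^{-5/12}N^{-1/12}=N^{-1/2}$.

By Minkowski's inequality,
$$\big\|\,\|f\|_{-r}\big\|_{L^4}\le CA_r.\tag{24}$$
Let $\Omega_0=\{\|f\|_{-1/3}\le1\}$. The variable $\|f\|_{-1/3}^2$ has mean $A_{1/3}^2\to0$ and variance at most $C\sum a_k^4\langle k\rangle^{-4/3}\le C\delta^2$. Chebyshev's inequality gives
$$\mathbb P(\Omega_0^c)\le C\varepsilon^2.\tag{25}$$

**Lemma 10 (the cubic term).** *For $0\le r\le1$ and $t\ge0$,*
$$\mathbb E\big[\mathbf 1_{\Omega_0}\|z(t)Z(t)\|_{-r}^2\big]\le Ct^2A_r^2.$$

*Proof.* We have
$$\widehat{zZ}(t,n)=\sum_{\substack{k+l+m=n\\ l+m\ne0}}b_{klm}\,a_ka_la_m\,g_kg_lg_m,$$
with deterministic coefficients satisfying $|b_{klm}|\le t\langle l+m\rangle^{-1}$. Divide the triples into three classes.

*Class I: $|k|=|l|=|m|$.* Here $l=m\neq0$ and $n\in\{l,3l\}$. The contribution to the $H^{-r}$ norm is at most
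$$2t\|f\|_{-r}\sup_l\frac{|\widehat f(l)|^2}{\langle l\rangle}.$$
On $\Omega_0$ this is at most $2t\|f\|_{-r}$.

*Class II: the other triples with $k+l=0$ or $k+m=0$.* The contribution to the $n$-th coefficient is bounded in modulus by
$$2t\,a_n|g_n|\sum_{|l|\ne|n|}\frac{a_l^2|g_l|^2}{\langle l+n\rangle}.$$
By independence and Minkowski's inequality, its $L^2$ norm is at most $Cta_n\sum_la_l^2\langle l+n\rangle^{-1}$. By Cauchy–Schwarz this is at most $Cta_n$, which suffices.

*Class III: all remaining triples.* No two indices sum to zero, and no absolute value occurs three times. Thus $\mathbb E|g_kg_lg_m|^2\le C$. Averaging over the phases shows that two such monomials are orthogonal unless their triples are permutations of each other. So the contribution to the $n$-th coefficient has second moment at most
$$Ct^2\sum_k\frac{a_k^2}{\langle n-k\rangle^2}\sum_la_l^2a_{n-k-l}^2\le Ct^2\sum_k\frac{a_k^2}{\langle n-k\rangle^2}.$$
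Conclude with the bound $\sum_n\langle n\rangle^{-2r}\langle n-k\rangle^{-2}\le C\langle k\rangle^{-2r}$, valid for $0\le r\le1$. ∎

**Proof of Theorem 3 and of the upper bound in Theorem 1.** We allow any $T>0$, because §6 needs small times. Write $\Gamma$ for a quantity of the form $e^{C(1+T)^6}$, where $C$ may change from line to line.

Under (H4), the second bound in (17) remains true when the diagonal term is included. Thus
$$\mathbb E\|J(z(t)^2-f^2)\|_{1/6}^2\le Ct^2A_1^2\le Ct^2\varepsilon^2.$$
Combine this with Lemma 10, (23), (24) and Hölder's inequality to get
$$\|\mathbf 1_{\Omega_0}\mathcal E\|_{L^{4/3}}\le CT^2(1+T)\varepsilon.$$
We apply Lemma 7 with $\xi=\zeta$. By (9), and by monotonicity in $T$ when $T<1$, we have $\|K\|_{L^p}+\|L\|_{L^p}\le\Gamma$ for each fixed $p<\infty$. Hence
$$\|\mathbf 1_{\Omega_0}L\mathcal E\|_{L^{5/4}}\le\Gamma T^2\varepsilon.\tag{26}$$

Let $\Omega_T\subset\Omega_0$ be the event that (11) holds. By the inequalities of Markov and Hölder, together with (22), (25) and (26),
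$$\mathbb P(\Omega_T^c)\le\mathbb P(\Omega_0^c)+\mathbb E\big(2L\mathcal E\mathbf 1_{\Omega_0}\big)^{5/4}+\mathbb E\big(2TL\|J(f^2-\zeta)\|_{1/6}\big)^{15/8}\le\Gamma\varepsilon^{5/4}.\tag{27}$$
By (13), (22) and (26), for $-\frac16\le\sigma<0$,
$$\big\|\mathbf 1_{\Omega_T}\|w-U\|_{T,\sigma}\big\|_{L^{5/4}}\le\Gamma T\varepsilon.\tag{28}$$
All these bounds are uniform in $\lambda$. Estimates (27) and (28) prove Theorem 3 for $-\frac16\le\sigma<0$, and hence for all $\sigma<0$.

For $\lambda=1$ we have $u_N=z+w$ and $\|z\|_{T,s}=\|f\|_s$. Therefore
$$d_{T,s}(u_N,U)\le A_{-s}+\Gamma\varepsilon.$$
Since $c_N=a_0\le A_{-s}$, we have $\varepsilon\le r_N$. This proves the upper bound in Theorem 1. ∎

## 6. The lower bound

Take $\lambda=1$. Since $U(0)=0$, the Paley–Zygmund inequality and (24) give
$$d_{T,s}(u_N,U)\ge\mathbb E\min(1,\|f\|_s)\ge c\min(1,A_{-s}).\tag{29}$$
Direct summation gives $A_{1/4}\ge c$. So $f_N$ does not tend to zero in $H^{-1/4}$, which rules out convergence for $s\ge-\frac14$.

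Let $s<-\frac14$. If $\alpha\ge-\frac14$, then $A_{-s}\ge c_N\ge cN^{-1/2}$, and (29) is the required bound. Estimate (29) also covers any bounded range of $N$.

It remains to prove that $d_{T,s}(u_N,U)\ge c_TN^{-1/2}$ for $\alpha<-\frac14$ and large $N$. In this range $\varepsilon\asymp\delta\asymp N^{-1/2}$.

**Step 1: a test function that detects the third cumulant.** Third cumulants are a classical obstruction to fast normal approximation; compare [NP]. Put $F=(F_1,F_2)$ and $G=(\gamma_1,\gamma_2)$, and let $p(x)=\operatorname{Re}(x_1^2\bar x_2)$ on $\mathbb C^2$. Then $\mathbb Ep(G)=0$.

Expand $F_1^2\bar F_2$. For $k,l,m\ge1$, the monomial $\bar g_kg_{k+1}\bar g_lg_{l+1}g_m\bar g_{m+2}$ has nonzero mean only if the multisets $\{k+1,l+1,m\}$ and $\{k,l,m+2\}$ agree. This means $\{k,l\}=\{m,m+1\}$, and the mean is then 1. Since $a_m^2\asymp N^{-1/2}$ for $N/2\le m\le N$, there is $c_0>0$ with
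$$\mathbb Ep(F)=16\sum_{m\ge1}a_m^2a_{m+1}^2a_{m+2}^2\ge2c_0\varepsilon .$$

Let $\chi\in C_c^\infty(\mathbb C^2)$ equal 1 on the unit ball, and put $\phi(x)=p(x)\chi(x/M)$. Then $|\nabla(p-\phi)(x)|\le C|x|^2\mathbf 1_{|x|\ge M}$, with $C$ independent of $M$. By the mean value theorem and Cauchy–Schwarz,
$$\big|\mathbb E(p-\phi)(F)-\mathbb E(p-\phi)(G)\big|\le C\|F-G\|_{L^2}\Big(\mathbb E\big[|F|^4\mathbf 1_{|F|\ge M}+|G|^4\mathbf 1_{|G|\ge M}\big]\Big)^{1/2}.$$
By Proposition 9, $\|F-G\|_{L^2}\le C\varepsilon$, and the last factor tends to zero as $M\to\infty$, uniformly in $N$. We can therefore fix $M$, independently of $N$, so that
$$\mathbb E\phi(F)-\mathbb E\phi(G)\ge c_0\varepsilon.\tag{30}$$

**Step 2: transfer to the solutions.** For $0<t\le\min(1,T)$, define a bounded linear map $\Lambda:C([0,T];H^s)\to\mathbb C^2$ by
$$(\Lambda y)_n=\frac{\widehat y(t,n)-e^{t\varphi(n)}\widehat y(0,n)}{t\varphi(n)},\qquad n=1,2.$$
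The constants $C$ and $C_\phi$ below do not depend on $t$.

Integrating (3) gives $\Lambda U=G+\varrho$, where
$$\varrho_n=\frac1t\int_0^t\widehat{(U+U^2)}(t',n)\,dt'.$$
Let $H=\sup_{t'\le1}\|U(t')\|_0$, which has moments of all orders by (9). From (3) and (8),
$$|\varrho|\le C(1+H)\|U\|_{t,0}\le Ct(1+H)\big(H+H^2+\|\zeta\|_{-1}\big).$$
Hence $\|\varrho\|_{L^2}\le Ct$.

Let $h=w-U$. Integrating (6) gives $\Lambda u_N=F+\varrho+\eta$, where
$$\eta_n=R_n+\frac1t\int_0^t\big[h+(w+U)h+z^2-f^2+2zw\big]^{\wedge}(t',n)\,dt'.$$
We use the estimates of §5 with $t$ in place of $T$. On $\Omega_t$ we have $\|w+U\|_{t,1/6}\le2K$. By (8) and (12), on this event
$$|\eta|\le C\big(|R_1|+|R_2|+K\|h\|_{t,-1/6}+t^{-1}L\mathcal E\big).$$
The first inequality in (20) gives $\|R_n\|_{L^2}\le Cc_N^2\le C\varepsilon^2$ for $n=1,2$. By (26)–(28),
$$\mathbb E[\mathbf 1_{\Omega_t}|\eta|]\le C(\varepsilon^2+t\varepsilon),\qquad\mathbb P(\Omega_t^c)\le C\varepsilon^{5/4}.$$

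Now write
$$\begin{aligned}\phi(\Lambda u_N)-\phi(\Lambda U)={}&\big[\phi(F)-\phi(G)\big]+\big[\phi(F+\varrho+\eta)-\phi(F+\varrho)\big]\\&+\big[\phi(F+\varrho)-\phi(F)-\phi(G+\varrho)+\phi(G)\big].\end{aligned}$$
The second bracket is bounded in modulus by $C_\phi(|\eta|\mathbf 1_{\Omega_t}+\mathbf 1_{\Omega_t^c})$. The third is bounded by $C_\phi|F-G||\varrho|$, whose expectation is at most $C_\phi t\varepsilon$. With (30), we obtain
$$\mathbb E\phi(\Lambda u_N)-\mathbb E\phi(\Lambda U)\ge c_0\varepsilon-C_\phi\big(t\varepsilon+\varepsilon^{5/4}\big).$$
Fix $t$ so small that $C_\phi t\le c_0/4$. For large $N$ the right side is then at least $c_0\varepsilon/2$.

Finally, $\phi\circ\Lambda$ is a bounded Lipschitz function on $C([0,T];H^s)$ that does not depend on $N$. So the left side is at most $C_{\phi,t}\,d_{T,s}(u_N,U)$. Hence $d_{T,s}(u_N,U)\ge c_TN^{-1/2}$. Together with (29), this completes the proof of Theorem 1. ∎

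## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [BT] J. L. Bona, N. Tzvetkov, Sharp well-posedness results for the BBM equation, *Discrete Contin. Dyn. Syst.* 23 (2009).
- [F1] J. Forlano, Almost sure global well posedness for the BBM equation with infinite $L^2$ initial data, *Discrete Contin. Dyn. Syst.* 40 (2020); arXiv:1901.03854.
- [F2] J. Forlano, Almost sure global well-posedness for the Benjamin–Bona–Mahony equation, arXiv:2609.36403.
- [GHS] M. Gerencsér, Y.-S. Hsu, R. Steele, The sharp rate of probabilistically strong convergence to the KPZ equation, arXiv:2609.02755.
- [Ha] M. Hairer, Renormalisation in the presence of variance blowup, arXiv:2401.10868.
- [Ja] S. Janson, A central limit theorem for $m$-dependent variables, arXiv:2108.12263.
- [LNP] M. Ledoux, I. Nourdin, G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, *Geom. Funct. Anal.* 25 (2015); arXiv:1403.5855.
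- [LLOT] G. Li, J. Li, T. Oh, N. Tzvetkov, Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin–Bona–Mahony equation, arXiv:2509.02344.
- [LLLOT] G. Li, J. Li, S. Liu, T. Oh, N. Tzvetkov, Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation, arXiv:2611.30936.
- [NP] I. Nourdin, G. Peccati, The optimal fourth moment theorem, *Proc. Amer. Math. Soc.* 143 (2015).
- [OT] T. Oh, N. Tzvetkov, On probabilistic ill-posedness, arXiv:2607.07628.
- [OV] F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
- [Ro] D. Roumégoux, A symplectic non-squeezing theorem for BBM equation, *Dyn. Partial Differ. Equ.* 7 (2010).
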